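\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dem}{\mathrm{dem}}

\title{Faster Algorithms for Bounded-Degree Cut,\\ With and Without Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the bounded-degree cut problem consists of a multigraph $G$, terminal sets $A$ and $B$, two degree bounds for each vertex, and an integer $k$. One seeks a minimal $(A,B)$-cut with at most $k$ edges whose two sides obey their respective degree bounds. Xiao and Nagamochi stated a running time of $2^{18k}|G|^{O(1)}$, but their algorithm can accept on the basis of a cut that is not minimal. We solve the problem as they defined it, deterministically in $2^{6k}|G|^{O(1)}$ time and with randomization in $2^{4.61k}|G|^{O(1)}$ time, even for arbitrary sets of allowed degrees. We also give a $2^{O(k)}|G|^{O(1)}$-time algorithm for the version without minimality, which they left for future work. The main tool is a tree decomposition in which the small minimal cuts split each bag in only $O(12.21^k)$ ways.
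\end{abstract}

\section{Introduction}
A smallest cut between two vertex sets can be found in polynomial time, but the problem tends to become NP-hard once the two sides must satisfy further conditions. Commonly studied conditions concern the sizes of the sides, their connectivity, and the degrees of their vertices. This paper treats a problem of Xiao and Nagamochi~\cite{XN} that combines the last two kinds.

An \emph{$(A,B)$-cut} of $G=(V,E)$ is a partition $(V_A,V_B)$ of $V$ with $A\subseteq V_A$ and $B\subseteq V_B$. Its \emph{size} is the number of edges between the parts. It is \emph{minimal} if every component of $G[V_A]$ meets $A$ and every component of $G[V_B]$ meets $B$.

\medskip
\noindent\rule{\linewidth}{0.2mm}
\textsc{bounded-degree cut} (parameter $k$)\\
\textbf{Instance:} A multigraph $G=(V,E)$, disjoint nonempty sets $A,B\subseteq V$, nonnegative integers $\mathrm u_A(v),\mathrm u_B(v)$ for $v\in V$, and an integer $k\ge0$.\\
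\textbf{Question:} Is there a minimal $(A,B)$-cut $(V_A,V_B)$ of size at most $k$ in which every $v\in V_A$ has degree at most $\mathrm u_A(v)$ in $G[V_A]$ and every $v\in V_B$ has degree at most $\mathrm u_B(v)$ in $G[V_B]$?\\
\rule{\linewidth}{0.2mm}
\medskip

Deleting the word ``minimal'' gives \textsc{bounded-degree bipartition}. The main theorem of~\cite{XN} states a bound of $2^{18k}|G|^{O(1)}$ for the first problem, and the second is postponed there to future work. Throughout, $O^*$ hides factors polynomial in the input size, and
\[
\gamma=5^5/4^4<12.21 .
\]

\begin{theorem}\label{th:main}
\textsc{bounded-degree cut} can be solved
\begin{enumerate}
\item[(i)] deterministically in $O^*(2^{6k})$ time;
\item[(ii)] in $O^*((2\gamma)^k)\subseteq O^*(2^{4.61k})$ time by a randomized algorithm that never accepts a no-instance and accepts a yes-instance with probability at least $1/2$.
\end{enumerate}
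Both bounds remain valid if each degree bound is replaced by an arbitrary set of allowed degrees.
\end{theorem}

\begin{theorem}\label{th:bip}
\textsc{bounded-degree bipartition} can be solved deterministically in $O^*(2^{O(k)})$ time.
\end{theorem}

\subsection{Related work}
The algorithm of~\cite{XN} enlarges $A$ and $B$ by guessed vertices and then computes a minimum cut. A cut that is minimal for the enlarged sets need not be minimal for the original ones, so part~(i) of the first lemma in Section~4 of~\cite{XN} fails. For example, let $G$ be the path $a,v,w,b$, with $A=\{a\}$, $B=\{b\}$, $k=3$, $\mathrm u_A(v)=\mathrm u_B(w)=0$, and all other bounds equal to $2$. The only cut obeying the bounds is $(\{a,w\},\{v,b\})$. It is not minimal, so the correct answer is no. The algorithm nevertheless generates the instance with terminal sets $\{a,w\}$ and $\{v,b\}$, and accepts it.

A positive answer of that algorithm therefore certifies only a possibly non-minimal cut. Corollary~\ref{cor} gives this weaker guarantee in $O^*(\gamma^k)$ time. We know of no earlier correct single-exponential algorithm for either problem as defined above. Treewidth reduction~\cite{MOR} and connectivity-preserving important separators~\cite{Kenig} are other approaches to cuts with connectivity conditions.

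The closest recent work is that of Kumabe~\cite{Kum} and of Anand, Kipouridis and W\k{e}grzycki~\cite{AKW}. They independently solve \textsc{minimum bisection} in $O^*(2^{O(k)})$ time using unbreakable tree decompositions. Both papers list the ways in which a connected set with a small boundary can meet a bag, as we do. Their lists are bounded by $O^*(2^{9k})$ and $O^*(2^{12k})$, respectively, and ours by $O(\gamma^k)\subseteq O(2^{3.61k})$. Kumabe also solves \textsc{matching cut} in $O^*(2^{O(k)})$ time. For its generalization \textsc{$d$-cut}~\cite{GS}, Aravind and Saxena~\cite{AS} obtained $O^*(2^{O(k\log k)})$. Corollary~\ref{cor} gives $O^*(\gamma^k)$ for every $d$.

\subsection{Our methods}
We place the vertices on a tree and route each edge along the tree. The bag of a node is the set of edges routed through it, as in the description of the treewidth of line graphs in~\cite{HW}. We arrange that, at every node, one side of any small minimal cut contains at most $2k+1$ ends of bag edges. For this we adapt the improvement step for lean decompositions~\cite{Tho,BD} and the potential function of Cygan et al.~\cite{CKL}. As in~\cite{AKW}, important cuts~\cite{Marx} detect where an improvement is needed.

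That side is connected. We show that its intersection with the bag is determined by at most $5k+1$ yes/no questions, of which at most $k$ are answered no. This refines the usual branching for important cuts~\cite{CLL} and plays the role of the candidate lemmas of~\cite{XN}. Dynamic programming then gives a circuit that generates all solutions, possibly together with non-minimal cuts. Minimality is an independence condition in a cographic matroid, so a known algebraic sieve removes the unwanted cuts. For Theorem~\ref{th:bip}, we assemble a general cut from edge-disjoint minimal ones.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:cand} proves the bound on candidate sets. Section~\ref{sec:easy} solves the problem when a suitable tree is given, and Section~\ref{sec:layout} constructs the tree. Section~\ref{sec:bip} proves Theorem~\ref{th:bip}, and Section~\ref{sec:end} states what remains open.

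\section{Preliminaries}\label{sec:pre}
Graphs may have parallel edges. As in~\cite{XN}, loops are ignored. For a vertex set $X$ of a graph $H$, let $\overline X=V(H)\setminus X$, and let $\delta(X)$ be the set of edges with exactly one end in $X$. We call $X$ \emph{connected} if $H[X]$ is. For an edge set $W$, put
\[
p_W(X)=\sum_{e\in W}|e\cap X| .
\]
The function $|\delta(\cdot)|$ is submodular. Consequently, among the minimum cuts between given sources and sinks there is one whose source side contains all the others. It can be found in polynomial time.

Minimality is defined in~\cite{XN} by requiring that there be no $X$ with $A\subseteq X\subsetneq V_A$ and $\delta(X)\subseteq\delta(V_A)$, and likewise for $B$. This agrees with our definition, because $\delta(X)\subseteq\delta(V_A)$ holds exactly when $X$ is a union of components of $G[V_A]$.

\begin{definition}[bonds]
A set $X$ is a \emph{bond} if $X$ and $\overline X$ are nonempty and connected. Its \emph{size} is $|\delta(X)|$. It is an \emph{$(s,t)$-bond} if moreover $s\in X$ and $t\notin X$.
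\end{definition}

We may assume $k\le|E|$. Let $\hat G$ be obtained from $G$ by adding a vertex $s$ joined to each vertex of $A$ by $k+1$ parallel edges, and a vertex $t$ joined in the same way to $B$. Call these edges \emph{heavy}. The minimal $(A,B)$-cuts of size at most $k$ correspond to the $(s,t)$-bonds of $\hat G$ of size at most $k$.

We use important cuts in the following form.

\begin{lemma}[\cite{Marx,CLL}; see {\cite[Section 8.2]{book}}]\label{lem:imp}
Given vertices $a\ne b$, one can list in $O^*(4^k)$ time at most $4^k$ sets $D$ with $a\in D$, $b\notin D$ and $|\delta(D)|\le k$, such that every connected set $X$ with $a\in X$, $b\notin X$ and $|\delta(X)|\le k$ is contained in one of them.
\end{lemma}

A \emph{circuit} computes a polynomial from variables and the constants $0,1$ by additions and multiplications. The part of the polynomial that has prescribed degrees $O(k)$ in a constant number of groups of variables can be extracted by splitting every gate according to these degrees. This enlarges the circuit by a factor $k^{O(1)}$. In all our circuits, the value of every gate at the all-ones input has polynomially many bits. Hence so do the integers in the next proof.

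Let $M$ be a $\{0,\pm1\}$-matrix of polynomial size whose columns are indexed by the variables and whose independent column sets are the same over every field. A monomial is \emph{independent} if it is a product of distinct variables with linearly independent columns. The next lemma is known. Part~(i) follows~\cite{BDH,BP}, with the rank-preserving matrices of~\cite{GR}, and part~(ii) is the determinantal sieve of~\cite{EKW}. We include the short proofs.

\begin{lemma}\label{lem:sieve}
Given a circuit of size $\ell$, one can decide whether its polynomial has an independent monomial of degree $j=O(k)$
\begin{enumerate}
\item[(i)] deterministically in $O^*(2^{2.38j}\ell)$ time;
\item[(ii)] in $O^*(2^j\ell)$ time with one-sided error at most $1/2$, provided that every independent monomial has coefficient at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $j\ge1$, and let $P=\sum_Fc_Fy^F$ be the part of degree $j$, where $F$ ranges over multisets of variables and $c_F\ge0$. Let $M$ have $q$ rows. We choose a $j\times q$ matrix $R$ and put $M'=RM$. The submatrix $M'_F$ is singular whenever $y^F$ is not independent.

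(i) Take $R=(z^{il})_{i\le j,\,l\le q}$. For $L=\{l_1<\dots<l_j\}$, the minor $\det R_L$ has degree exactly $\sum_i il_i$ in $z$. Suppose $y^F$ is independent. The row basis of $M_F$ chosen greedily from the last row dominates every other row basis componentwise. By the Cauchy--Binet formula, $\det M'_F$ is therefore a nonzero polynomial in $z$ of degree at most $j^2q$. We try all $z\in\{1,\dots,j^2q+1\}$.

In the exterior algebra over $\mathbb Z$ with generators $a_1,b_1,\dots,a_j,b_j$, evaluate $P$ at the commuting elements $y_e=(\sum_iM'_{ie}a_i)(\sum_iM'_{ie}b_i)$. The result is
\[
\Bigl(\sum_Fc_F(\det M'_F)^2\Bigr)\,a_1b_1\cdots a_jb_j .
\]
It is nonzero for some $z$ exactly when $P$ has an independent monomial. W{\l}odarczyk~\cite{Wlo} showed that a product in the exterior algebra on $r$ generators, which he calls non-commutative subset convolution, takes $O^*(2^{\omega r/2})$ time. Here $\omega<2.38$ is the exponent of matrix multiplication, and $r=2j$.

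(ii) Choose the entries of $R$ and a value $w_e$ for each variable uniformly at random from a field of characteristic $2$ with at least $4j$ elements. For each $I\subseteq\{1,\dots,j\}$, evaluate $P$ at $y_e=w_e\sum_{i\in I}M'_{ie}$, and add up the results. By inclusion--exclusion, and since permanent and determinant coincide in characteristic $2$, the sum is $\sum_Fc_Fw^F\det M'_F$. As a polynomial in $w$ and $R$, this has degree at most $2j$ and is nonzero exactly when $P$ has an independent monomial. The Schwartz--Zippel lemma gives the error bound.
\end{proof}

\section{Candidate Sets}\label{sec:cand}
The following lemma determines the base $\gamma$.

\begin{lemma}\label{lem:cand}
Let the vertices of a graph $H$ be partitioned into \emph{regions}. Let $W$ be the set of edges joining different regions, let $U$ be the set of their ends, and let $s\in V(H)$. In $O^*(\gamma^k)$ time one can list $O(\gamma^k)$ subsets of $U$ that include $X\cap U$ for every connected set $X\ni s$ with $|\delta(X)|\le k$ and $p_W(X)\le2k+1$.
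\end{lemma}
\begin{proof}
Form $H'$ from $H$ by replacing each edge $e=uv\in W$ with two new vertices of degree one: $u_e$ adjacent to $u$, and $v_e$ adjacent to $v$. These vertices are \emph{ports}, and $u_e,v_e$ are \emph{twins}. The graph $H'$ is a disjoint union of graphs $H_R$, one for each region $R$. Twins lie in different graphs $H_R$. Write $d$ for the cut function of $H'$.

Fix $X$ as in the statement, and let $X'$ consist of $X$ and the ports attached to it. Let $g$ and $h$ be the numbers of edges of $W$ with two ends and with one end in $X$, respectively. Then
\[
d(X')\le k-h,\qquad 2g+h\le2k+1 .
\]

\emph{The procedure.} We maintain disjoint sets $S,T\subseteq V(H')$, initially $S=\{s\}$ and $T=\emptyset$. To \emph{ask about} a vertex means to ask whether it lies in $X'$, and to add it to $S$ if so and to $T$ if not. A port outside $S\cup T$ is \emph{open}. An edge from $S$ to a vertex outside $S\cup T$ is \emph{live}. While some $H_R$ contains a live edge, choose such a region $R$ and perform the following \emph{round}. All choices follow a fixed rule.
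\begin{enumerate}
\item In $H_R$, take the vertices of $S$ as sources, and the vertices of $T$ and the open ports as sinks. Let $\lambda$ be the minimum cut size and $D$ the largest source side of a minimum cut. Add $D$ to $S$.
\item If $H_R$ has no live edge, end the round. Otherwise choose a live edge $uv$ of $H_R$ with $u\in S$, and ask about $v$. Call this a \emph{direct} question. If $v$ is a port, the answer is yes, and its twin is open, then also ask about the twin. Return to Step~1.
\end{enumerate}
For any sequence of answers, this takes polynomial time.

\emph{The output.} Step~1 may add vertices outside $X'$ to $S$, but it adds no port. So every port in $S$ belongs to $X'$, and $T\cap X'=\emptyset$. At the end there is no live edge, and no port in $S$ has an open twin. By following paths of $H[X]$ from $s$, we obtain $X'\subseteq S$. Thus $X\cap U$ is the set of vertices that have a port in $S$. The procedure outputs this set.

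\emph{Negative answers.} We claim that $d(X'\cup S)\le k-h$ at all times. Questions do not change $Y=X'\cup S$. In Step~1, the set $Y\cap D$ contains all sources and no sink, so $d(Y\cap D)\ge d(D)$. Submodularity gives $d(Y\cup D)\le d(Y)$, which proves the claim.

Let $\nu_R$ be the number of edges of $H_R$ between $S$ and $T$. It never decreases. All these edges leave $X'\cup S$, so $\sum_R\nu_R\le k-h$. A negative answer to a direct question increases this sum. A negative answer about a twin identifies one of the $h$ edges of $W\cap\delta(X)$, and each such edge is identified at most once. Hence there are at most $k$ negative answers.

\emph{Positive answers.} At most $2g+h$ positive answers concern ports. At most $g+h$ of them answer direct questions, since each edge of $W$ contributes at most one.

It remains to count the positive answers about non-ports. Consider successive values of $\lambda$ within a round for $R$.
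\begin{itemize}
\item A positive answer about a non-port increases $\lambda$, by the maximality of $D$.
\item A positive answer to a direct question about a port decreases $\lambda$ by at most one, since the port has degree one.
\item A negative answer does not decrease $\lambda$, and a question about a twin does not affect $H_R$.
\end{itemize}
At the start of the round $\lambda\ge\nu_R$, and at its end $\lambda=\nu_R$. The number of positive answers about non-ports in the round is therefore at most the increase of $\nu_R$ plus the number of positive answers to direct questions about ports. Summing over all rounds gives at most $(k-h)+(g+h)=k+g$.

The total number of questions is thus at most
\[
k+(2g+h)+(k+g)\le2k+\tfrac32(2g+h)<5k+2 .
\]
We run the procedure on every sequence of $5k+1$ answers with at most $k$ negative ones, and discard the runs that need more answers. The number of sequences is
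\[
\sum_{i\le k}\binom{5k+1}{i}\le4^k\Bigl(1+\frac14\Bigr)^{5k+1}=\frac54\,\gamma^k .\qedhere
\]
\end{proof}

\section{Solving the Problem on a Good Layout}\label{sec:easy}
In this section and the next, $H$ is a graph without isolated vertices, and $s,t$ are distinct vertices of $H$.

\begin{definition}[layouts]
A \emph{layout} of $H$ is a tree $\mathcal T$ with a map $\pi:V(H)\to V(\mathcal T)$. The \emph{route} of an edge $uv$ is the path of $\mathcal T$ between $\pi(u)$ and $\pi(v)$. For a node $x$, let $W_x$ be the set of edges whose routes contain $x$. A node $x$ is \emph{good} if every $(s,t)$-bond $X$ of size at most $k$ satisfies
\[
\min\{p_{W_x}(X),\,p_{W_x}(\overline X)\}\le2k+1 .
\]
The layout is \emph{good} if it has at most $2|V(H)|$ nodes, all of them good.
\end{definition}

For each edge, introduce one variable for each of its two directions. Let $y(X)$ be the product of the variables of the edges of $\delta(X)$, each directed out of $X$. A \emph{local test} at a vertex $v$ is a polynomial-time condition on the intersection of $X$ with the closed neighborhood of $v$.

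\begin{lemma}\label{lem:circuit}
Given a good layout and a local test at each vertex, one can construct in $O^*(\gamma^k)$ time a circuit for a polynomial $\sum_{X\in\mathcal X}y(X)$, where $\mathcal X$ has the following properties.
\begin{enumerate}
\item[(i)] Every $X\in\mathcal X$ contains $s$, avoids $t$, and passes all tests.
\item[(ii)] Every $(s,t)$-bond of size at most $k$ that passes all tests belongs to $\mathcal X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_x$ be the set of ends of the edges in $W_x$. The nodes $x$ with $v\in U_x$ form the union of the routes of the edges at $v$, which is a subtree containing $\pi(v)$. Moreover, $U_{\pi(v)}$ contains the closed neighborhood of $v$. So the sets $U_x$ form a tree decomposition of $H$.

For a node $x$, take as regions the singletons $\{v\}$ with $\pi(v)=x$ and the nonempty preimages of the components of $\mathcal T-x$. The edges joining different regions are exactly those of $W_x$. Apply Lemma~\ref{lem:cand} once from $s$ and once from $t$, and complement the sets of the second list within $U_x$. Since $x$ is good, the resulting family $\mathcal F_x$ of $O(\gamma^k)$ distinct sets contains $X\cap U_x$ for every $(s,t)$-bond $X$ of size at most $k$. Delete from $\mathcal F_x$ the sets that fail the test at a vertex of $\pi^{-1}(x)$, or that put $s$ or $t$ on the wrong side. The family
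\[
\mathcal X=\{X: X\cap U_x\in\mathcal F_x\text{ for all }x\}
\]
satisfies (i) and (ii).

Root $\mathcal T$, and assign each edge of $H$ to one node $x$ for which $U_x$ contains both its ends. For $C\in\mathcal F_x$, let $m_x(C)$ be the product of the variables of the edges assigned to $x$ that leave $C$, directed out of $C$. Define
\[
P_x(C)=m_x(C)\prod_{x'\text{ child of }x}\ \ \sum_{\substack{C'\in\mathcal F_{x'}\\ C'\cap U_x=C\cap U_{x'}}}P_{x'}(C').
\]
Choices of one set per node that agree along the edges of $\mathcal T$ correspond bijectively to the members of $\mathcal X$. The sum of $P_x(C)$ over $C\in\mathcal F_x$ at the root is therefore the required polynomial. By sorting each $\mathcal F_{x'}$ according to $C'\cap U_x$, we compute every inner sum only once. This gives the time bound.
\end{proof}

\begin{lemma}\label{lem:decide}
Given a good layout and local tests, one can decide whether some $(s,t)$-bond of size at most $k$ passes all tests. This takes $O^*(2^{6k})$ time deterministically, or $O^*((2\gamma)^k)$ time with one-sided error at most $1/2$.
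\end{lemma}
\begin{proof}
Let $H^*$ be $H$ with a new edge $st$. If $H^*$ is disconnected, then $H$ has no $(s,t)$-bond. Otherwise, let $M$ be the signed fundamental cycle matrix of $H^*$. Over every field it represents the cographic matroid: the columns of an edge set $F$ are independent exactly when $H^*-F$ is connected~\cite{Oxley}.

In the circuit of Lemma~\ref{lem:circuit}, identify the two variables of each edge. A set $X\in\mathcal X$ is a bond of $H$ if and only if $H-\delta(X)$ has exactly two components. This holds if and only if $H^*-\delta(X)$ is connected, that is, $y(X)$ is independent. In that case $X$ is the component of $s$ in $H-\delta(X)$, so the monomial has coefficient $1$. Apply Lemma~\ref{lem:sieve} for $j=0,\dots,k$, and note that $2^{2.38}\gamma<64$.
\end{proof}

Fast matrix multiplication is not essential here. The direct method multiplies in the exterior algebra on $2j$ generators in $O^*(9^j)$ time, which already gives a deterministic bound of $O^*(2^{7k})$.

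\section{Constructing a Good Layout}\label{sec:layout}
We begin with a one-node layout and repeatedly split it. For disjoint edge sets $Z_1,Z_2$ and $Y\subseteq V(H)$, put
\[
c(Y)=|\delta(Y)\setminus(Z_1\cup Z_2)|+\sum_{e\in Z_1}|e\setminus Y|+\sum_{e\in Z_2}|e\cap Y| .
\]
Let $a$ be the number of edges of $Z_1$ with no end in $Y$, and $b$ the number of edges of $Z_2$ with both ends in $Y$. Then
\begin{equation}\label{eq:c}
c(Y)=|\delta(Y)|+2a+2b .
\end{equation}
Minimizing $c$ is a minimum cut problem: replace each $uv\in Z_1$ by edges from $u$ and $v$ to a new source, and each $uv\in Z_2$ by edges from $u$ and $v$ to a new sink. A \emph{witness} at a node $r$ is a pair of disjoint sets $Z_1,Z_2\subseteq W_r$, each of size $k+1$, with $\min_Yc(Y)\le k$.

\subsection{Finding a Witness}

\begin{lemma}\label{lem:find}
In $O^*(2^{3.5k})$ time one can find a witness at a given node $r$ or correctly conclude that $r$ is good.
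\end{lemma}
\begin{proof}
Choose $L\subseteq W_r$ of size $\min\{|W_r|,3k+3\}$, and split it into two halves whose sizes differ by at most one. Perform two searches.
\begin{enumerate}
\item For each partition of $L$ into two parts of size at least $k+1$, choose $Z_1$ in one part and $Z_2$ in the other, each of size $k+1$. Test whether they form a witness.
\item For each $(k+1)$-subset $Z_2$ of either half, replace every $uv\in Z_2$ by edges from $u$ and $v$ to a new vertex $\beta$. Apply Lemma~\ref{lem:imp} to $(s,\beta)$ and to $(t,\beta)$. If, for a listed set $D$, at least $k+1$ edges of $W_r\setminus Z_2$ have an end in $D$, let $Z_1$ consist of $k+1$ of them. Then $c(D)$ equals the cut size of $D$ in the modified graph, so $(Z_1,Z_2)$ is a witness.
\end{enumerate}
The searches take $O^*(2^{3k})$ and $O^*(2^{1.5k}4^k)$ time. We show that one of them succeeds if $r$ is not good.

Let $X$ be an $(s,t)$-bond of size at most $k$ with $p_{W_r}(X),p_{W_r}(\overline X)\ge2k+2$. Partition $W_r$ into $W^1$ and $W^2$ by putting the edges inside $X$ in $W^1$, putting those inside $\overline X$ in $W^2$, and dividing the others as evenly as possible. Both parts have at least $k+1$ edges. For any $Z_i\subseteq W^i$, equation~\eqref{eq:c} gives $c(X)\le k$. So the first search succeeds if $L$ contains at least $k+1$ edges of each part.

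Otherwise $|L|=3k+3$, and by the symmetry between $s$ and $t$ we may assume $|L\cap W^1|\le k$. Then one half of $L$ contains a $(k+1)$-subset $Z_2$ of $W^2$. No edge of $Z_2$ lies inside $X$. Hence $X$ is still connected and has the same cut size in the modified graph, so it is contained in a listed set $D$. All edges of $W^1$ have an end in $D$, and the second search succeeds.
\end{proof}

\subsection{Splitting a Layout}
Define the potential of a layout by
\[
\Phi=\sum_x\max\{0,\,|W_x|-2k-1\}.
\]

\begin{lemma}\label{lem:split}
Given a witness at a node $r$, one can construct in polynomial time a layout with at most $2|V(H)|$ nodes and smaller potential.
\end{lemma}
\begin{proof}
Let $Y$ minimize $c$. By~\eqref{eq:c}, $|\delta(Y)|\le k$. Take two copies of $\mathcal T$, write $x^1,x^2$ for the copies of a node $x$, and add the edge $r^1r^2$. Map a vertex $v$ to $\pi(v)^1$ if $v\in Y$, and to $\pi(v)^2$ otherwise. An edge outside $\delta(Y)$ keeps its route in one of the copies. Hence
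\begin{equation}\label{eq:sum}
|W_{x^1}|+|W_{x^2}|\le|W_x|+2k .
\end{equation}
We claim that $|W_{x^i}|\le|W_x|$ for $i=1,2$, with strict inequality for $x=r$. By symmetry it suffices to treat $i=1$.

The set $W_{r^1}$ consists of $\delta(Y)$ and the edges of $W_r$ inside $Y$. With $b$ as in~\eqref{eq:c}, at least $k+1-b$ edges of $W_r$ are not inside $Y$, while $|\delta(Y)|\le k-2b$. Thus $|W_{r^1}|<|W_r|$.

Now let $x\ne r$, and root $\mathcal T$ at $r$. Let $V_x$ be the set of vertices mapped to $x$ or its descendants, and put $Q=V_x\setminus Y$. Let $E_1$ be the set of edges from $Q$ to $V_x\cap Y$, and $E_2$ the set of edges from $Q$ to $\overline{V_x}$. No edge inside $V_x$ belongs to $W_r$, so none belongs to $Z_1\cup Z_2$. Therefore
\[
0\le c(Y\cup Q)-c(Y)\le|E_2|-|E_1| .
\]
Every edge of $W_{x^1}$ has an end in $V_x\cap Y$. It follows that $E_2\subseteq W_x\setminus W_{x^1}$. If an edge of $W_{x^1}$ is not in $W_x$, then its other end lies in $V_x$ and outside $Y$, so the edge belongs to $E_1$. Hence $|W_{x^1}|\le|W_x|+|E_1|-|E_2|\le|W_x|$, which proves the claim.

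If both $x^1$ and $x^2$ contribute positively to the new potential, then by~\eqref{eq:sum} their total contribution is at most $|W_x|-2k-2$. This is less than the contribution of $x$. Otherwise the claim shows that their total contribution is at most that of $x$. For $x=r$ it is strictly smaller, because $|W_r|\ge2k+2$. So $\Phi$ decreases.

Finally, repeatedly delete leaves and suppress nodes of degree two, whenever no vertex is mapped to them. This does not change $W_x$ at the remaining nodes, and it leaves at most $2|V(H)|$ nodes.
\end{proof}

The one-node layout has $\Phi\le|E(H)|$, and $2^{3.5}<\gamma$. Alternating Lemmas~\ref{lem:find} and~\ref{lem:split} therefore gives the following.

\begin{lemma}\label{lem:layout}
A good layout can be constructed in $O^*(\gamma^k)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\hat G$ has an isolated vertex, there is no minimal $(A,B)$-cut. Otherwise apply Lemmas~\ref{lem:layout} and~\ref{lem:decide} to $H=\hat G$. The requirement that a vertex have an allowed degree within its side of $G$ is a local test.
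\end{proof}

The sieve is unnecessary if the output is not required to be minimal. Recall that a \emph{$d$-cut} is a partition into two nonempty parts in which every vertex is incident with at most $d$ crossing edges. The case $d=1$ is a matching cut.

\begin{corollary}\label{cor}
Each of the following tasks can be done deterministically in $O^*(\gamma^k)$ time.
\begin{enumerate}
\item[(i)] Find an $(A,B)$-cut of size at most $k$ that obeys the degree bounds, or correctly report that there is no minimal such cut.
\item[(ii)] Decide whether a graph has a $d$-cut of size at most $k$, where $d$ is part of the input.
\end{enumerate}
\end{corollary}
\begin{proof}
Evaluate the circuit of Lemma~\ref{lem:circuit} over the $(\min,+)$ semiring, with every variable equal to $1$. This finds a member of $\mathcal X$ of smallest cut size and proves~(i). For~(ii), a disconnected graph is a yes-instance. In a connected graph, the edge set of a $d$-cut contains that of a bond, which is again a $d$-cut. So it suffices to try all pairs $s,t$.
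\end{proof}

\section{Cuts That Need Not Be Minimal}\label{sec:bip}
We now prove Theorem~\ref{th:bip}. Form $G^+$ from $\hat G$ by adding an edge $st$ and the following edges, called \emph{stubs}.
\begin{itemize}
\item If $\deg_G(v)>\mathrm u_A(v)$, add a stub $vt$ carrying $\deg_G(v)-\mathrm u_A(v)$ \emph{tokens}.
\item If $\deg_G(v)>\mathrm u_B(v)$, add a stub $sv$ carrying $\deg_G(v)-\mathrm u_B(v)$ tokens.
\end{itemize}
These stubs are \emph{based at} $v$. The stubs and $st$ have a fixed direction, away from $s$ and towards $t$. For a set $S$ of stubs, let $\dem(S)$ be the total number of their tokens. Components of $G^+$ that avoid $s$ carry no constraints, so we delete them. In this section $\delta$ refers to $G^+$.

An edge of $G$ directed from $u$ to $v$ may \emph{take} one token of the stub $ut$ and one token of the stub $sv$, where these stubs exist. Let $X$ contain $s$ but not $t$. The degree bounds hold for $X$ exactly when the edges of $\delta(X)\cap E$, directed out of $X$, can take all tokens of the stubs in $\delta(X)$. For a solution $X$ there are thus at most $2k$ such tokens, and
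\[
|\delta(X)|\le K:=3k+1 .
\]

\subsection{Decomposing a Solution}

\begin{definition}[packings]
Let $Q_0,\dots,Q_r$ be vertex sets whose cuts $\delta(Q_i)$ are pairwise disjoint. Let $F$ be the union of these cuts, and direct each edge of $\delta(Q_i)$ out of $Q_i$. The sets, together with an assignment of tokens, form a \emph{packing} if
\begin{enumerate}
\item[(a)] $F$ contains $st$, no heavy edge, and at most $k$ edges of $G$;
\item[(b)] $st$ and the stubs in $F$ receive their fixed directions;
\item[(c)] the edges of $F\cap E$ take exactly the tokens of the stubs in $F$, each once.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
If a packing exists, then the instance has a solution.
\end{lemma}
\begin{proof}
Put $\eta(v)=|\{i:v\in Q_i\}|-|\{i:t\in Q_i\}|$. This function drops by exactly one along each directed edge of $F$, and it is equal at the two ends of every other edge. In particular, $\eta(t)=0$ and $\eta(s)=1$.

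Let $X=\{v:\eta(v)\ge1\}$. Then $\delta(X)\subseteq F$, so by~(a) $X$ defines an $(A,B)$-cut of size at most $k$. If a stub $vt$ lies in $\delta(X)$, then $\eta(v)=1$. The edges that take its tokens lead from $v$ to vertices with $\eta=0$, so they lie in $\delta(X)$. Similarly, if a stub $sv$ lies in $\delta(X)$, then $\eta(v)=0$, and the edges that take its tokens come from vertices with $\eta=1$. Hence the degree bounds hold.
\end{proof}

\begin{lemma}\label{lem:complete}
In $O^*(2^{O(k)})$ time one can list a family $\mathcal S$ of sets of stubs with the following property. If the instance has a solution, then there is a packing of at most $K$ bonds, each of size at most $K$, that can be divided into classes $C_0=\{Q_0\},C_1,\dots,C_q$ so that
\begin{enumerate}
\item[(i)] $st\in\delta(Q_0)$, and the set $S_j$ of stubs cut by the bonds of $C_j$ belongs to $\mathcal S$ for every $j$;
\item[(ii)] the edges cut by the bonds of $C_j$ take only tokens of $S_0\cup S_j$.
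\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a solution, and fix an assignment of the tokens of the stubs in $\delta(X)$. For each component $L$ of $G^+[X]$ and each component $L'$ of $G^+-L$, take the set $\overline{L'}$. It is a bond because $G^+$ is connected, and its cut consists of the edges from $L$ to $L'$. These cuts are nonempty, partition $\delta(X)$, and direct every edge out of $X$. So the bonds form a packing. Let $Q_0$ be the one that cuts $st$.

For $i\ge1$, the vertices $s$ and $t$ lie on the same side of $Q_i$. Let $U_i$ be the other side. The stubs in $\delta(Q_i)$ are exactly those based in $U_i$.

Suppose an edge of $\delta(Q_i)$ takes a token of a stub in $\delta(Q_l)$ based at $v$. If $i=0$, then $l=0$, because an edge directed out of $Q_0$ can take tokens only of stubs that $Q_0$ cuts. If $i,l\ge1$, then $v\in U_l$ and $v$ is an end of an edge of $\delta(U_i)$, so $U_i\cup U_l$ is connected. In this case we link $Q_i$ and $Q_l$. Let $C_1,\dots,C_q$ be the connected components of this relation on $\{Q_i:i\ge1\}$. Then (ii) holds.

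It remains to construct $\mathcal S$ without knowing $X$. For $j\ge1$, let $U$ be the union of the sets $U_i$ with $Q_i\in C_j$. It is connected, avoids $s$ and $t$, and satisfies $|\delta(U)|\le K$. The set $S_j$ consists of the stubs based in $U$. Identify $s$ and $t$, and apply Lemma~\ref{lem:imp} with budget $K$ from every other vertex to the identified one. Some listed set $D$ contains $U$. All stubs based in $D$ lie in $\delta(D)$, so there are at most $K$ of them, and $S_j$ is one of their subsets. This gives at most $|V|\,8^K$ candidates.

The set $S_0$ consists of the stubs $vt$ with $v\in Q_0$ and the stubs $sv$ with $v\notin Q_0$. Apply Lemma~\ref{lem:imp} in $G^+$ to $(s,t)$ and to $(t,s)$. The same argument, applied to $Q_0$ and to $\overline{Q_0}$, gives at most $8^K$ candidates for each of these two parts.
\end{proof}

\subsection{Detecting a Packing}
Discard the sets $S\in\mathcal S$ with $\dem(S)>2k$, since they cannot occur in Lemma~\ref{lem:complete}. For every ordered pair of distinct vertices of $G^+$, apply Lemmas~\ref{lem:layout} and~\ref{lem:circuit} with budget $K$ and no tests. Let $P$ be the sum of the resulting polynomials. Every term of $P$ has the form $y(Q)$ for a vertex set $Q$, and every bond of size at most $K$ occurs.

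Introduce a variable $z_e$ for each edge $e$, and a variable for each token. Let $S$ be a set of stubs, possibly together with $st$, and let $S'$ be a set of stubs. Obtain $P[S,S']$ from $P$ by the following substitutions.
\begin{itemize}
\item The variable of an edge $e\in E$ directed from $u$ to $v$ becomes $z_e(1+\Sigma_{ut})(1+\Sigma_{sv})$. Here $\Sigma_f$ is the sum of the token variables of $f$ if $f\in S'$, and is $0$ otherwise.
\item The variable of an edge $e\in S$ in its fixed direction becomes $z_e$.
\item Every other variable becomes $0$.
\end{itemize}

Fix $S_0\in\mathcal S$. For each $S\in\mathcal S$ disjoint from $S_0$, let $R_S$ be the part of $(1+P[S,S_0\cup S])^K$ that has degree $|S|$ in the edge variables of $S$ and degree $\dem(S)$ in the tokens of $S$. Let $\Pi_{S_0}$ be the part of
\[
P[S_0\cup\{st\},S_0]\cdot\Bigl(1+\sum_SR_S\Bigr)^K
\]
that has degree $|S_0|+1$ in the edge variables of $S_0\cup\{st\}$, degree $\dem(S_0)$ in the tokens of $S_0$, and degree at most $k$ in the edge variables of $E$. It has a circuit of size $O^*(2^{O(k)})$.

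Consider a multilinear monomial of $\Pi_{S_0}$, and a term of the expansion that produces it. The cuts chosen in this term are pairwise disjoint, and no token is taken twice. By the degree conditions, each factor $R_S$ used cuts all stubs of $S$ and takes all their tokens. Likewise, $st$ and all stubs of $S_0$ are cut, and all tokens of $S_0$ are taken. No other stubs or tokens occur. The term therefore describes a packing, and Lemma~\ref{lem:sound} yields a solution.

Conversely, consider the packing of Lemma~\ref{lem:complete}. The sets $S_j$ are pairwise disjoint. By (ii), for $j\ge1$ the class $C_j$ takes all tokens of $S_j$, so it gives a term of $R_{S_j}$. Together with $Q_0$, these terms give a multilinear monomial of $\Pi_{S_0}$ of degree at most $K+2k$. All coefficients are nonnegative, so it does not cancel.

We detect such a monomial by Lemma~\ref{lem:sieve}(i), with $M$ the identity matrix, for every $S_0\in\mathcal S$ and every $j\le K+2k$. This proves Theorem~\ref{th:bip}.\qed

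\section{Concluding Remarks}\label{sec:end}
Both degree-constrained cut problems of~\cite{XN} have deterministic single-exponential algorithms. For minimal cuts, the exponent falls from $18k$ to $6k$, or to $4.61k$ with randomization, and Lemma~\ref{lem:decide} handles any constraint that can be checked in the neighborhoods of single vertices.

We have not determined the optimal base, and we do not claim that ours is optimal. A natural target is $O^*(4^k)$, the cost of listing important cuts. Reaching it by this method would require both fewer candidates than in Lemma~\ref{lem:cand} and a cheaper test for minimality. We have not optimized the constant in Theorem~\ref{th:bip}, and our proof gives a much larger one than in Theorem~\ref{th:main}. That proof also uses the fact that the degree constraints are upper bounds, so it does not cover arbitrary sets of allowed degrees.

\end{document}
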